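# Minimax-optimal constant regret for online linear programming without solving LPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For online linear programming with an unknown finite-support distribution, Li, Wang and Zhang proved O(1) regret with O(log log T) LP solves. Li and Zhang have since removed the LP solves. We determine the optimal size of the constant. In fixed dimensions the minimax regret is Θ(min{κ/p, √T}), where p is the least type probability and κ is the circuit imbalance of the consumption vectors. An LP-free policy attains this rate. A bid-price policy attains it up to logarithmic factors while storing only O(m) numbers for m resources, however many types there are. With one parameter changed, that policy has constant regret for finite support and polylogarithmic regret for a class of continuous rewards. No result assumes nondegeneracy.

## 1. Model and results

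### 1.1 Model

There are m resources with inventory $b\in\mathbb R^m_+$ and a known horizon T. Requests $\theta_1,\dots,\theta_T$ are i.i.d. from an unknown law P. A request is a menu of $d\ge2$ actions $(r_j,a_j)$, each a reward and a consumption vector, and one of them is the null action $(0,0)$. Let $A=A(\theta)$ be the matrix with columns $a_j$.

The policy sees $\theta_t$, irrevocably chooses an action, and may never exceed the inventory. The accept/reject case $d=2$ is the model of [1].

We normalize so that
$$a_j\in[0,1]^m,\qquad 0\le r_j\le1,\qquad r_j\le a_{ji}\ \text{ whenever }a_{ji}>0.\tag{1}$$
For bounded rewards and finitely many consumption vectors, (1) is only a choice of units. Scale consumption into $[0,1]$, then divide rewards by a known upper bound Λ on all $r_j$ and all $r_j/a_{ji}$ with $a_{ji}>0$. In the original units our bounds are multiplied by Λ. For 0/1 consumption one can take $\Lambda=r_{\max}$.

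Let $V^H$ be the expected value of the hindsight LP. Let $V^*\le V^H$ be the value of the best online policy that knows P. Define
$$\mathrm{Reg}=V^H-\mathbb E[\text{reward}].$$

Two parameters describe an instance.

* If P has finite support, **p** is the least probability of a type.
* Let $\mathcal V$ consist of the vectors $\pm\mathbf e_i$ and all differences $a_j-a_l$ of two actions of one request in the support. If $\mathcal V$ is finite, **κ** ≥ 1 is the largest absolute coefficient that occurs when a member of $\mathcal V$ is written as a combination of linearly independent members.

This κ is the circuit imbalance [14], and it does not involve the rewards. It equals 1 for the multisecretary problem, online matching and totally unimodular packing. For one resource and $d=2$ it is the reciprocal of the smallest positive size.

### 1.2 Best previous results

For unknown finite-support P, without nondegeneracy:

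* Li, Wang and Zhang [1] obtain O(1) regret with O(log log T) LP solves.
* Li and Zhang [2] obtain O(1) regret with no LP solves. This is the strongest previous result I know. Their policy stores primal variables for every type, and their theorem asserts a finite constant without giving its rate.
* Dual first-order methods use O(m) memory, but guarantee only $O(\sqrt T)$ [7], or $O(\log T)$ when the dual optimum is unique [8].

On the size of the constant, Arlotto and Gurvich [3] prove a lower bound Ω(1/p) against $V^H$. For the multisecretary problem with known P, Vera and Banerjee [4] prove the upper bound $2r_{\max}\sum_{j>1}1/p_j$. The one-resource knapsack bound in [5] contains the factor $\sum_j(a_{\max}/a_j)^2/p_j$, which is quadratic in κ.

For continuous rewards, the LP-free polylogarithmic bounds of [9, 10] assume nondegeneracy. Jiang, Ma and Zhang [11] allow degeneracy and obtain $O(\log^2T)$ for finitely many consumption vectors, by re-solving with known P.

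### 1.3 New results

C denotes an absolute constant unless stated otherwise. All upper bounds hold for every T and every b.

The policy of Section 2 solves no LP and never identifies types. Besides the current request it stores O(m) numbers, and it uses $O(md+d\log d)$ operations per period. Its only tuning parameter is a smoothing width $\tau(N)$ for epochs of length N.

**Theorem 1 (near-optimal constant with O(m) memory).** Take $\tau(N)=N^{-2}$. For every P satisfying (1),
$$\mathrm{Reg}\le C\,d\,m^{3/2}\sqrt T\,\log^2(mdT).$$
If P has finite support, then also
$$\mathrm{Reg}\le C\,d^2m^4\,\frac{\kappa}{p}\,\log^4\frac{dm\kappa}{p}.$$

**Theorem 2 (exact minimax rate).**

(a) For P with at most n types, an LP-free variant that stores type counts and takes one gradient step per period has
$$\mathrm{Reg}\le C(m,n,d)\,\min\{\kappa/p,\sqrt T\}.$$

(b) Let $0<p_0\le1/8$, $\kappa_0\ge1$ and $T\ge256$. There are an inventory and two laws on the same three accept/reject types, with $m=1$, $\kappa\le\kappa_0$ and $p\ge p_0$, such that every policy satisfies, under one of the two laws,
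$$V^*-\mathbb E[\text{reward}]\ge\tfrac1{2600}\min\{\kappa_0/p_0,\sqrt T\}.$$

The rate is therefore the same against $V^H$ and against $V^*$, the benchmark that defines regret in [1].

**Theorem 3 (one policy for discrete and continuous rewards).** Take $\tau(N)=\min\{1,\ N^{-1/2}\log^{5/2}(2mdN)\}$. The O(m)-memory policy then satisfies all of the following.

(a) For every P satisfying (1), $\mathrm{Reg}\le Cd\,m^{3/2}\sqrt T\log^{5/2}(mdT)$.

(b) For finite support, $\mathrm{Reg}=O(1)$.

(c) Let $d=2$, with finitely many consumption vectors. Suppose that, given each vector, the reward law consists of finitely many atoms and a density, either of which may be absent. Suppose the density lies between two positive constants on a finite union of nondegenerate intervals and vanishes elsewhere. Then $\mathrm{Reg}=O(\log^6(2T))$.

The constants in (b) and (c) depend only on P.

**Comparison.** In the i.i.d. model of [1], Theorem 2 replaces the O(1) of [1, 2] by the optimal constant. Theorem 1 nearly attains that constant and removes the per-type state. Even for the multisecretary problem with n equally likely types, it gives $O(n\log^4n)$, where the bound in [4] is of order $n^2$. To my knowledge, Theorem 3(c) is the first LP-free polylogarithmic bound for continuous rewards that allows degeneracy.

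**Limits.** Unlike [2], we treat only i.i.d. arrivals. The dependence on m and d is not claimed to be optimal, and κ can be exponential in m. The exponent in Theorem 3(c) is worse than the one obtained by re-solving in [11].

## 2. The policy

Let $K=[0,1]^m$. For a price λ put
$$u_j(\theta,\lambda)=r_j-a_j\cdot\lambda,\qquad h=\max_ju_j,\qquad \Delta_j=h-u_j.$$
On K we have $0\le\Delta_j\le2m$. Both h and $\Delta_j$ are m-Lipschitz in $\|\cdot\|_\infty$.

Let Π be Euclidean projection onto the probability simplex in $\mathbb R^d$. For a width τ, define a sharp and a soft smoothing of the bid-price rule:
$$x(\theta,\lambda)=\Pi(2d\,u/\tau),\qquad z(\theta,\lambda)=\Pi(u/\tau).$$
Put $M=2md^2/\tau$.

**The idea.** We choose the price so that using x now and z for the rest of the horizon balances the inventory. Any action that x can take receives at least a $1/(2d)$ share of its type under z. Sampling noise much smaller than $p/\kappa$ then cannot make that action appreciably suboptimal in hindsight. This implements the thresholding principle of [3, 4, 6] without primal variables.

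**Epochs.** Let k be the largest integer with $3\cdot2^k-2\le T$. Divide the horizon into epochs of lengths
$$1,2,\dots,2^{k-1},\quad T-2^{k+1}+2,\quad 2^{k-1},\dots,2,1.$$
The middle length lies in $[2^k,2^{k+2})$. Adjacent lengths differ by a factor of at most 8, and each interval $[2^i,2^{i+1})$ contains the lengths of at most two epochs. Updating often near both ends of the horizon follows [1].

**Acting.** An epoch of length N has width $\tau=\tau(N)\in[N^{-2},1]$ and a fixed price $\hat\lambda$. In period t the policy *proposes* a random action $j_t\sim x(\theta_t,\hat\lambda)$, with reward $\tilde r_t$ and consumption $\tilde a_t$. It executes the proposal if it fits, and takes the null action otherwise.

The *book inventory* is b minus all proposed consumption so far. It may be negative.

**Learning.** Consider an epoch I of length N, followed by S further periods. Its price is learned during the preceding epoch $I^-$, which has length $N^-$ and initial book inventory $B^-$. For $t\in I^-$ let
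$$g_t(\lambda)=\frac{B^--N^-\tilde a_t-N\,A(\theta_t)x(\theta_t,\lambda)-S\,A(\theta_t)z(\theta_t,\lambda)}{N+S},\tag{2}$$
where x and z use the width of I.

Let J be the least positive integer with $2^{J-1}N^{-1/2}\ge M$, and let $s=\lfloor N^-/J\rfloor$. If I is the first epoch or $s<6$, set $\hat\lambda=0$. Otherwise put $\alpha=3/s$, start from $w=c=0$ and $\mu=N^{-1/2}$, and run J stages of the following form.

1. For each of the next s periods, set
$$w\leftarrow\mathrm{proj}_K\big((1-\alpha)w+\alpha(c-g_t(w)/\mu)\big).$$
2. Then set $c\leftarrow(c+w)/2$ and $\mu\leftarrow2\mu$.

The final w is $\hat\lambda$. This learner is a form of Allen-Zhu's recursive regularization [12, 13]. Separating the learner from the acting price follows [8].

## 3. Four lemmas

Call $\nu\in\mathbb R^m$ a *slack at* $\lambda\in K$ if $\nu\cdot(\lambda'-\lambda)\ge0$ for all $\lambda'\in K$. Equivalently, $\nu_i>0$ implies $\lambda_i=0$, and $\nu_i<0$ implies $\lambda_i=1$. A finite convex function is minimized over K at λ exactly when one of its subgradients there is a slack.

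**Lemma 1 (smoothing).**

(a) If $z_j>0$ then $\Delta_j<\tau$. If $x_j>0$ then $\Delta_j<\tau/(2d)$.

(b) $z_j\ge1/d-\Delta_j/\tau$. Hence $x_j>0$ implies $z_j\ge1/(2d)$, and $x\le2d\,z$.

(c) As functions of λ, both $-Ax$ and $-Az$ are gradients of convex functions and are M-Lipschitz in the Euclidean norm.

*Proof.* We have $\Pi(w)_j=(w_j-\beta)^+$ for a threshold β with $\max w-1\le\beta\le\max w-1/d$. This gives (a) and (b). For (c), Π is the 1-Lipschitz gradient of the convex function $w\mapsto\max_y(w\cdot y-\|y\|_2^2/2)$, with y ranging over the simplex. Also $\|A\|_2^2\le md$. ∎

Given the history before $I^-$, the functions $g_t$, $t\in I^-$, are i.i.d. Let G be their mean. By Lemma 1(c), G is the M-Lipschitz gradient of a convex function.

**Lemma 2 (learning).** Suppose $s\ge6$. Let $L\ge1$, $D=9\sqrt m$ and $\delta=D\sqrt{2\alpha L}$. With probability at least $1-Je^{(1-L)/2}$, there are $\lambda^\circ\in K$ and a slack $\nu^\circ$ at $\lambda^\circ$ with
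$$\|\hat\lambda-\lambda^\circ\|_2\le\delta/M,\qquad\|G(\hat\lambda)-\nu^\circ\|_2\le(J+1)\delta.$$

*Proof.* Norms in this proof are Euclidean.

*Within a stage.* By strong convexity there is a unique $\lambda_*\in K$ at which $\nu=G(\lambda_*)+\mu(\lambda_*-c)$ is a slack. It satisfies
$$\lambda_*=\mathrm{proj}_K\big((1-\alpha)\lambda_*+\alpha(c-G(\lambda_*)/\mu)\big).$$
Put
$$\varphi=\mu(w-\lambda_*),\qquad \xi=g_t(w)-G(\lambda_*),\qquad Y=\frac{\|\varphi\|^2}{2\alpha D^2}.$$
The term $B^-$ cancels in ξ, and $N^-\le8N$, so $\|\xi\|\le D$. Monotonicity of G gives $\mathbb E[\xi\cdot\varphi\mid\text{past}]\ge0$. Since projection is nonexpansive, the next value of Y satisfies
$$Y^+\le(1-\alpha)^2Y-(1-\alpha)\,\xi\cdot\varphi/D^2+\alpha/2.$$
As $|\xi\cdot\varphi|\le D\|\varphi\|$, Hoeffding's lemma gives
$$\mathbb E[e^{Y^+}\mid\text{past}]\le e^{(1-\alpha)^2(1+\alpha)Y+\alpha/2}\le e^{(1-\alpha)Y+\alpha/2}.$$
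By Jensen's inequality, $\mathbb Ee^{(1-\alpha)Y}\le(\mathbb Ee^Y)^{1-\alpha}$. Iterating s times, conditionally on the start of the stage, gives
$$\log\mathbb Ee^{Y_{\rm end}}\le e^{-3}Y_{\rm start}+\tfrac12.$$
If $\|\varphi_{\rm start}\|\le2\delta$, then $Y_{\rm start}\le4L$. Markov's inequality then gives $\|\varphi_{\rm end}\|\le\delta$, except with probability $e^{(1-L)/2}$.

*Between stages.* Let $v=\mu(c-\lambda_*)=G(\lambda_*)-\nu$, and let primes denote the next stage. The update of $(c,\mu)$ gives
$$(v'-v)+2\mu(\lambda_*'-\lambda_*)=\varphi_{\rm end},\qquad\varphi'_{\rm start}=\varphi_{\rm end}+(v'-v).$$
Monotonicity and the definition of a slack give $(v'-v)\cdot(\lambda_*'-\lambda_*)\ge0$. So a successful stage has $\|v'-v\|\le\|\varphi_{\rm end}\|\le\delta$, and hence $\|\varphi'_{\rm start}\|\le2\delta$.

In the first stage $\|v\|=\|\varphi_{\rm start}\|\le\sqrt{m/N}\le\delta$, because $s\le8N$. By induction and a union bound, with the stated probability the last stage has $\|v\|\le J\delta$ and $\|\varphi_{\rm end}\|\le\delta$. It also has $\mu\ge M$. Take $(\lambda^\circ,\nu^\circ)$ to be its $(\lambda_*,\nu)$, and use the Lipschitz bound on G. ∎

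The next lemma is a dual, epoch-level form of compensated coupling [4]. For an epoch I ending with book inventory B, let $\lambda^H$ be the lexicographically least minimizer in
$$\Phi_I=\min_{\lambda\in K}\Big\{B\cdot\lambda+\sum_{t\text{ after }I}h(\theta_t,\lambda)\Big\}.$$
Put
$$R_I=\sum_{t\in I}\Delta_{j_t}(\theta_t,\lambda^H)\le2mN.$$

**Lemma 3 (decomposition).** $\mathrm{Reg}\le m+\sum_I\mathbb ER_I$.

*Proof.* Define $\Phi_0$ in the same way at time zero. By weak duality it is at least the value of the hindsight LP. Evaluating the problem at the start of I at the price $\lambda^H$ shows that its value is at most $\Phi_I+\sum_{t\in I}\tilde r_t+R_I$.

After the last epoch $\Phi=-\sum_io_i$, where $o_i=(\sum_t\tilde a_{ti}-b_i)^+$. Telescoping gives
$$\Phi_0\le\sum_t\tilde r_t-\sum_io_i+\sum_IR_I.$$

Charge each blocked proposal to one resource that blocks it. If resource i ever blocks a proposal, its executed consumption exceeds $b_i-1$. So the proposals charged to i request at most $o_i+1$ units of it in total. By (1), their total reward is at most $o_i+1$. The executed reward is therefore at least $\sum_t\tilde r_t-\sum_io_i-m$. ∎

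From now on write $\ell=\log(2mdN)$.

**Lemma 4 (uniform concentration).** Let $N\ge2$. Let W be the centered average of at least $N/8$ i.i.d. random functions on K, each m-Lipschitz in $\|\cdot\|_\infty$. For $\eta=Cm^{3/2}\sqrt{\ell/N}$, with probability at least $1-N^{-2}$,
$$|W(\lambda)-W(\lambda')|\le\eta\,(\|\lambda-\lambda'\|_\infty+N^{-2})\qquad\text{for all }\lambda,\lambda'\in K.$$

*Proof.* The grid of mesh $N^{-3}$ has $(N^3+1)^m$ points. Hoeffding's inequality and a union bound give the bound $\eta\|\lambda-\lambda'\|_\infty$ for all pairs of grid points. Since W is 2m-Lipschitz, rounding two points to the grid adds at most $(\eta+2m)N^{-3}\le\eta N^{-2}$. ∎

## 4. The loss in one epoch

Fix an epoch I, and write $x=x(\cdot,\hat\lambda)$ and $z=z(\cdot,\hat\lambda)$. Let $\mathbb E_\theta$ average over a fresh request with everything else held fixed. A *plan* is a measurable map from requests to the simplex.

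### 4.1 Certificates

A *certificate of accuracy ε* consists of prices $\lambda^\circ,\lambda'\in K$, slacks $\nu^\circ,\nu'$ at these prices, and a plan y that uses only actions with $\Delta_j(\theta,\lambda')=0$. With $R'=\sum_{t\in I}\Delta_{j_t}(\theta_t,\lambda')$, these must satisfy:

* **(C1)** $\|\hat\lambda-\lambda^\circ\|_1\le\tau$.
* **(C2)** $\|\mathbb E_\theta[Az]+\nu^\circ-\mathbb E_\theta[Ay]-\nu'\|_1\le\varepsilon$.
* **(C3)** $R_I\le R'+m/N$ and $R'\le N\,\mathbb E_\theta[x\cdot\Delta(\theta,\lambda')]+N\varepsilon$.

**Lemma 5.** Let $\varepsilon_N=C_0m^{3/2}\ell^2/\sqrt N$, where $C_0$ is a large absolute constant. If $\varepsilon_N\le m$, then a certificate of accuracy $\varepsilon_N$ exists with probability at least $1-CN^{-2}$.

*Proof.* The constants C in this proof do not depend on $C_0$. The hypothesis says $N\ge C_0^2m\ell^4$. So I is neither the first nor the last epoch, and $N^-,S\ge N/8$. Also $J\le C\ell$ and $s\ge N/(C\ell)\ge6$.

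*The policy's plan.* Apply Lemma 2 with $L=C\ell$, so that it fails with probability at most $N^{-2}$. Then $\delta\le C\ell\sqrt{m/N}\le1$, which gives (C1).

By (2), the book inventory B at the end of I satisfies
$$B-S\,\mathbb E_\theta[Az]=(N+S)G(\hat\lambda)-Z.$$
Here Z is the sum over $t\in I^-\cup I$ of the vectors $\tilde a_t$, each centered by its mean given the start of its own epoch. Hoeffding's inequality, applied in each of the two epochs, gives $\|Z\|_1\le Cm\sqrt{N\ell}$ with probability at least $1-N^{-2}$.

Multiply the slack from Lemma 2 by $(N+S)/S\le9$. It remains a slack, and we still call it $\nu^\circ$. Then
$$\|B/S-\mathbb E_\theta[Az]-\nu^\circ\|_1\le Cm\ell^2/\sqrt N.\tag{3}$$

*The hindsight plan.* Let $F(\lambda)=B\cdot\lambda/S+\mathbb E_\theta h(\theta,\lambda)$. Apply Lemma 4 to the S future functions $h(\theta_t,\cdot)$. Since $\lambda^H$ minimizes $F+W$,
$$F(\lambda^H)\le F(\lambda)+\eta(\|\lambda-\lambda^H\|_\infty+N^{-2})\qquad(\lambda\in K).$$
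Let $\lambda'$ minimize $F(\lambda)+2\eta\|\lambda-\lambda^H\|_\infty$ over K. Comparing its value with the value at $\lambda^H$ gives $\|\lambda'-\lambda^H\|_\infty\le N^{-2}$. This proves the first part of (C3).

For a finite, integrable convex integrand, subdifferentiation commutes with expectation [15]. So the subgradients of $\mathbb E_\theta h$ at $\lambda'$ are the vectors $-\mathbb E_\theta[Ay]$, where y is a plan using only actions with $\Delta_j(\theta,\lambda')=0$. The optimality condition for $\lambda'$ therefore provides such a plan y and a slack $\nu'$ with
$$\|B/S-\mathbb E_\theta[Ay]-\nu'\|_1\le2\eta.$$
Together with (3), this gives (C2).

Finally, condition on the start of I. Apply Lemma 4 to the functions $\Delta_{j_t}(\theta_t,\cdot)$, $t\in I$, and apply Hoeffding's inequality to their values at 0. This bounds their centered average by $C\eta$ uniformly on K, which proves the second part of (C3). ∎

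### 4.2 Swaps

Given a certificate, we define a finite measure ω on *swaps* $(\rho,v)\in\mathbb R\times\mathcal V$. It has two parts.

* **Request swaps.** For $\theta\sim P$ and each pair $(j,l)$, put weight $z_j(\theta)y_l(\theta)$ on $(r_j-r_l,\ a_j-a_l)$. These swaps have total mass 1.
* **Slack swaps.** For each i with $\nu_i^\circ\ne\nu'_i$, put mass $|\nu^\circ_i-\nu'_i|$ on one swap.
  * If $\nu^\circ_i>\nu'_i$, then $\lambda^\circ_i=0$ or $\lambda'_i=1$. Use $(0,\mathbf e_i)$ or $(1,\mathbf e_i)$ respectively.
  * If $\nu^\circ_i<\nu'_i$, then $\lambda^\circ_i=1$ or $\lambda'_i=0$. Use $(-1,-\mathbf e_i)$ or $(0,-\mathbf e_i)$ respectively.

Define $\mathrm{loss}(\rho,v)=v\cdot\lambda'-\rho$. For a request swap of positive weight, the loss equals $\Delta_j(\theta,\lambda')$. Almost everywhere with respect to ω,
$$\mathrm{loss}\ge0,\qquad v\cdot\lambda^\circ-\rho\le2\tau.\tag{4}$$
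For request swaps, the second inequality follows from Lemma 1(a) and (C1). Slack swaps satisfy the stronger inequalities $v\cdot\lambda^\circ\le\rho\le v\cdot\lambda'$.

By (C2), the vector $\bar v=\int v\,d\omega$ satisfies $\|\bar v\|_1\le\varepsilon$.

The next lemma is a circuit proximity argument in the style of [14]. It does not involve the number of types.

**Lemma 6.** Let $\mathcal V$ be finite. Let ω be any finite measure of bounded support on $\mathbb R\times\mathcal V$ satisfying (4), and let $\bar v=\int v\,d\omega$.

(a) $\omega\{\mathrm{loss}>4m\kappa\tau\}\le m\kappa\|\bar v\|_1$.

(b) For each finite set $Q\subset\mathbb R\times\mathcal V$ there is $\tau_0>0$, depending only on Q and $\mathcal V$, with the following property. If ω is carried by Q and $\tau\le\tau_0$, then $\omega\{\mathrm{loss}>0\}\le m\kappa\|\bar v\|_1$.

*Proof.* For (a), split the swaps with a given v according to whether their loss exceeds $4m\kappa\tau$, and move each part to its barycenter. This preserves (4), $\bar v$ and the mass to be bounded. So in both parts we may assume that ω has finitely many atoms $(\rho_i,v_i)$, with weights $w_i>0$.

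The weight vector lies in the pointed polyhedron $\{w'\ge0:\sum_i w'_iv_i=\bar v\}$. Hence $w=w^1+w^0$, where $w^1$ is a convex combination of vertices, $w^0\ge0$ and $\sum_i w^0_iv_i=0$.

A vertex uses at most m linearly independent vectors $v_i$. Extend them to a basis by unit vectors. Every unit vector has coefficients of absolute value at most κ in this basis, so each entry of the vertex is at most $\kappa\|\bar v\|_1$. Therefore $\|w^1\|_1\le m\kappa\|\bar v\|_1$.

Suppose $w^0_i>0$. Then $-v_i$ lies in the cone generated by the other $v_k$. Carathéodory's theorem gives
$$v_i+\sum_k\beta_kv_k=0,$$
with at most m linearly independent vectors $v_k$ and $0\le\beta_k\le\kappa$. Let $X=-\rho_i-\sum_k\beta_k\rho_k$. Taking the inner product of this relation with $\lambda'$ and with $\lambda^\circ$, and using (4), we get
$$\mathrm{loss}_i\le\mathrm{loss}_i+\sum_k\beta_k\,\mathrm{loss}_k=X\le2\tau(1+m\kappa)\le4m\kappa\tau.$$
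So an atom with larger loss has $w^0_i=0$, and such atoms have total weight at most $\|w^1\|_1$. This proves (a).

In (b), the $\beta_k$ are determined by the chosen atoms, so X belongs to a finite set determined by Q. Choose $\tau_0$ so that $4m\kappa\tau_0$ is below every positive member of this set. Then $w_i^0>0$ forces $X=0$, and hence $\mathrm{loss}_i=0$. ∎

**Lemma 7.** Suppose a certificate of accuracy ε exists.

(a) $R_I\le4dN(\varepsilon+\tau)+m/N$.

(b) Let P have finite support and put $H=2dm\kappa/p$. If $\varepsilon<1/H$, then $R_I\le4m\kappa\tau N+m/N$. If also $\tau\le\tau_0$, where $\tau_0>0$ depends only on the support, then $R_I\le m/N$.

*Proof.* (a) We have
$$\mathbb E_\theta[z\cdot\Delta(\theta,\lambda')]\le\int\mathrm{loss}\,d\omega=\bar v\cdot(\lambda'-\lambda^\circ)+\int(v\cdot\lambda^\circ-\rho)\,d\omega\le\varepsilon+2\tau.$$
Now use $x\le2d\,z$ and (C3).

(b) Suppose action j is proposed for a type θ. By Lemma 1(b), the swaps generated by $(\theta,j)$ have mass at least $p/(2d)>m\kappa\varepsilon$. All of them have loss $\Delta_j(\theta,\lambda')$. By Lemma 6(a), this loss is at most $4m\kappa\tau$. By Lemma 6(b), with Q the set of all possible swaps, it is zero when $\tau\le\tau_0$. Sum over the epoch and use (C3). ∎

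## 5. Proof of Theorem 1

If $\varepsilon_N>m$, then $R_I\le2mN\le2N\varepsilon_N$. Otherwise Lemmas 5 and 7(a) apply, and the failure event contributes at most $2mN\cdot CN^{-2}$. So for any $\tau\in[N^{-2},1]$, every epoch satisfies
$$\mathbb ER_I\le Cd\,\big(m^{3/2}\ell^2\sqrt N+N\tau\big).\tag{5}$$
With $\tau=N^{-2}$, summing over the geometric epoch lengths gives the first bound.

Now let P have finite support. If $\varepsilon_N<1/H$, Lemmas 5 and 7(b) give $\mathbb ER_I\le Cm\kappa/N$. These epochs contribute at most $Cm\kappa$ in total.

Every other epoch has $\sqrt N\le C_0m^{3/2}H\ell^2$. Since $H\ge2md$, this forces $\ell\le C\log H$, and so $\sqrt N\le Cm^{3/2}H\log^2H$. By (5), these epochs contribute at most $Cd\,m^3H\log^4H$ in total. Lemma 3 and $H=2dm\kappa/p$ complete the proof. ∎

## 6. Proof of Theorem 2

### 6.1 Upper bound

In this subsection constants may depend on m, n and d, but on nothing else.

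**The variant.** Keep the epochs and the acting rule, take $\tau=N^{-5/4}$, and change the learner as follows. Let $\hat P$ be the empirical law of the epoch preceding $I^-$, which has length at least $N/64$. Let $\hat G$ be the mean of (2) computed with $\hat P$ in place of P. Evaluating it costs $O(n(md+d\log d))$ operations.

Put $\mu=N^{-1/2}$. The map $\hat G(\lambda)+\mu\lambda$ is the gradient of a μ-strongly convex function with condition number at most $\chi=1+M/\mu\le CN^{7/4}$. Let $\lambda^\circ$ be its minimizer on K.

During $I^-$, take one projected gradient step with step size $1/(M+\mu)$. Then take one step of Nesterov's accelerated projected gradient method in each remaining period. Let $\hat\lambda$ be the last iterate. In the first two epochs set $\hat\lambda=0$.

**Accuracy.** We use two standard bounds [16, Chapter 10]. The first step leaves an objective gap of at most $(M+\mu)m/2$. After k further accelerated steps, the gap is at most $(1-\chi^{-1/2})^k$ times the sum of that initial gap and $\mu m/2$. By strong convexity,
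$$\|\hat\lambda-\lambda^\circ\|_2^2\le2m\chi\,(1-\chi^{-1/2})^{N^--1}.$$
Since $N^-\chi^{-1/2}\ge N^{1/8}/C$, we get $\|\hat\lambda-\lambda^\circ\|_2\le\mu/M$ for all $N\ge N_0(m,d)$. We take $N_0\ge8$, which excludes the first two epochs and the last. Epochs shorter than $N_0$ contribute a constant in total.

For $N\ge N_0$, condition (C1) holds. Moreover, $\hat G(\hat\lambda)$ is within $C/\sqrt N$ of $\hat G(\lambda^\circ)+\mu\lambda^\circ$, which is a slack at $\lambda^\circ$.

**A certificate.** Let ζ be $N^{-1/2}$ plus the $\ell_1$ distances of the following four empirical laws from their conditional means:

* the law $\hat P$;
* the law of (type, proposal) in $I^-$;
* the law of (type, proposal) in I;
* the law of types after I.

Each has at most nd cells and at least $N/64$ conditionally i.i.d. samples. Thus $\mathbb E\zeta^4\le C/N^2$.

We have $\|G-\hat G\|_1\le C\zeta$ uniformly on K, and $\|Z\|_1\le CN\zeta$. So (3) holds with right side $C\zeta$.

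Take $\lambda'=\lambda^H$. Its optimality condition gives a plan y and a slack $\nu'$ such that $B/S-\nu'$ is the average of $Ay$ over the future requests. On types that do not appear there, let y choose any action with $\Delta_j(\theta,\lambda')=0$. Replacing empirical laws by their means now gives (C2) and (C3). So a certificate of accuracy $C_1\zeta$ always exists, for a constant $C_1$.

**Summation.** Lemma 7(a) gives $R_I\le CN\zeta$, so $\mathbb ER_I\le C\sqrt N$. Summing gives $\mathrm{Reg}\le C\sqrt T$.

Using Lemma 7(b) as well,
$$\mathbb ER_I\le C\kappa N^{-1/4}+CN\,\mathbb E\big[\zeta\,\mathbf 1\{C_1\zeta\ge1/H\}\big]\le C\kappa N^{-1/4}+CH^3/N,$$
where the last step bounds the indicator by $(C_1H\zeta)^3$. Use this bound for $N>H^2$, and the bound $C\sqrt N$ for $N\le H^2$. The total is at most $C(H+\kappa)\le C\kappa/p$. ∎

### 6.2 Lower bound

We adapt the three-type example in [3], credited there to Kleinberg, to unequal sizes and two indistinguishable laws. Put
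$$q=\max\{p_0/\kappa_0,\ 2/\sqrt T\}\le\tfrac18,\qquad p=\max\{p_0,q\},\qquad\kappa=p/q\in[1,\kappa_0].$$
Take $b=\lfloor T/2\rfloor$ and the following types.

| Type | Reward | Size | Probability under $P_+$ | Probability under $P_-$ |
|---|---|---|---|---|
| 1 | 1 | 1 | $1/2+q$ | $1/2-2q$ |
| 2 | $1/(2\kappa)$ | $1/\kappa$ | $p$ | $p$ |
| 3 | 0 | 1 | $1/2-q-p$ | $1/2+2q-p$ |

Condition (1) holds and the circuit imbalance is κ. Types 1 and 3 have probability at least 1/4 under both laws, so the least probability is p.

Put $\gamma=e^{-2q^2T}/(4q)\le e^{-8}/(4q)$. The two tail estimates below follow from Hoeffding's lemma and the inequality $X^+\le e^{4qX-1}/(4q)$.

*Under $P_+$.* Accepting only type 1 earns at least $b-(T/2-Z_1)^+$, where $Z_1$ is the number of type-1 requests. Hence $V^*\ge b-\gamma$. Any policy earns at most b, less $1/(2\kappa)$ for each type-2 request it **accepts**.

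*Under $P_-$.* The total size U of requests of types 1 and 2 has mean $T(1/2-q)$. Accepting these requests whenever they fit loses at most $(U-b+1)^+\le(U-T/2+3/2)^+$ of the total offered reward. Hence $V^*$ is at least the expected offered reward minus γ. Any policy earns at most the offered reward, less $1/(2\kappa)$ for each type-2 request it **rejects**.

The divergence satisfies $\mathrm{KL}(P_+\|P_-)\le\chi^2(P_+\|P_-)\le72q^2$. Let $t_0=\lceil1/(144q^2)\rceil\le T$. For $t\le t_0$, Pinsker's inequality shows that the two laws of the history before t are within total variation distance 1/2. Therefore
$$P_+(\text{accept at }t\mid\theta_t\text{ has type 2})+P_-(\text{reject at }t\mid\theta_t\text{ has type 2})\ge\tfrac12.$$
The two shortfalls from $V^*$ thus sum to at least
$$\frac{t_0\,p}{4\kappa}-2\gamma\ge\frac1q\Big(\frac1{576}-\frac{e^{-8}}2\Big)\ge\frac1{650q}.$$
One of them is at least $1/(1300q)\ge\min\{\kappa_0/p_0,\sqrt T\}/2600$. ∎

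## 7. Proof of Theorem 3

Part (a) follows from (5).

For the other parts, note that $\tau\to0$ and $\tau/\varepsilon_N\to\infty$ as $N\to\infty$. Epochs shorter than a constant depending on P contribute O(1) in total. So do the failure events of Lemma 5 and the terms $m/N$. We may therefore assume that N is large and that a certificate of accuracy $\varepsilon_N$ exists, and bound $R'$.

Part (b) now follows from the last statement of Lemma 7(b).

For (c), write a request as $(r,a)$, and let $P_c$ be the non-atomic part of P. Constants below may depend on P. The density assumptions give two facts.

* For $(r,a)$ in the support of $P_c$, the set $\{(r',a):|r'-r|\le\tau/8\}$ has $P_c$-mass at least $c_1\tau$, for a constant $c_1>0$.
* For every λ and every $\beta>0$, $P_c\{|r-a\cdot\lambda|\le\beta\}=O(\beta)$.

**Non-atomic requests.** Let θ be in the support of $P_c$, with $x_j(\theta)>0$. We claim that $\Delta_j(\theta,\lambda')\le5m\kappa\tau$.

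Suppose not. By Lemma 1(a), every $\theta'$ in the neighborhood from the first fact has $\Delta_j(\theta',\hat\lambda)\le\tau/4+\tau/8$. So $z_j(\theta')\ge1/8$ by Lemma 1(b). Each such $\theta'$ also has $\Delta_j(\theta',\lambda')>4m\kappa\tau$. Then, for large N,
$$\omega\{\mathrm{loss}>4m\kappa\tau\}\ge c_1\tau/8>m\kappa\varepsilon_N,$$
which contradicts Lemma 6(a). This proves the claim.

With two actions, $\Delta_j(\theta,\lambda')$ is either 0 or $|r-a\cdot\lambda'|$. So non-atomic requests contribute to $R'$ at most
$$5m\kappa\tau\cdot\sup_{\lambda\in K}\#\{t\in I:\ \theta_t\text{ is not an atom},\ |r_t-a_t\cdot\lambda|\le5m\kappa\tau\}.$$
Apply the Dvoretzky–Kiefer–Wolfowitz inequality separately for each consumption vector. With the second fact, it shows that the supremum has expectation $O(N\tau+\sqrt N)=O(N\tau)$. The expected contribution is therefore $O(N\tau^2)=O(\ell^5)$.

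**Atoms.** Consider the request swaps generated by $P_c$. Those with $j=l$ have $v=0$. Those with $j\ne l$ have loss $|r-a\cdot\lambda'|$. Splitting the latter at loss $4m\kappa\tau$, and using Lemma 6(a) and the second fact, shows that their total mass is at most $m\kappa\varepsilon_N+O(\tau)=O(\tau)$.

Delete all swaps generated by $P_c$. The remaining measure satisfies (4), is carried by a fixed finite set, and has $\|\bar v\|_1=O(\tau)$. By Lemma 6(b), its swaps of positive loss have mass $O(\tau)$.

An action proposed for an atom θ generates swaps of mass at least $P(\{\theta\})/4$, all with the same loss. For large N that loss must be zero. So atoms contribute nothing to $R'$.

Summing $O(\ell^5)$ over the $O(\log 2T)$ epochs and applying Lemma 3 proves (c). ∎
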